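\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\title{Exact quantum Chernoff bound for the nonclassicality
of one-mode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal error exponent for discriminating many copies
of a one-mode Gaussian state from the set of all classical states,
non-Gaussian and correlated ones included. The R\'enyi overlaps that
govern it are found explicitly, in terms of the unique root of one scalar
equation. For every mixed nonclassical state, Gaussian reference states
strictly overestimate both this exponent and the single-copy Chernoff
degree of nonclassicality. The same formula gives the error exponent for
testing a symmetric two-mode squeezed thermal state against all separable
states.
\end{abstract}
\maketitle

A state of light is called classical when it is a mixture of coherent
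states, that is, when its $P$ representation is a probability measure.
Hillery suggested measuring nonclassicality by the distance to the set of
such states \cite{Hi}. For a mixed Gaussian state, this
infinite-dimensional optimization has usually been replaced by one over
classical \emph{Gaussian} states, as in the studies of the Bures metric
and of the relative entropy in Refs.~\cite{MMS}. Boca, Ghiu, Marian, and
Marian treated the quantum Chernoff bound in this way and located the
Gaussian optimum numerically \cite{BGMM}. Without the restriction, the
robustness of nonclassicality of one-mode Gaussian states has been
evaluated \cite{Chen}, and the regularized relative entropy of
nonclassicality of a squeezed vacuum has been bounded \cite{FLTP}. More is
known about entanglement. Gaussian references are optimal for the fidelity
\cite{GA} but can fail for the relative entropy \cite{MW}, and the
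regularized relative entropy of entanglement of two-mode squeezed thermal
states was recently found \cite{Pir,BP}. As for the Chernoff bound, Fang
and Hayashi expressed the error exponent between two convex sets of states
as a limit of optimizations over ever more copies \cite{FH}. To our
knowledge, this limit has not been evaluated for any mixed nonclassical
Gaussian state.

In the present work we evaluate it for all one-mode Gaussian states. The
result is given by Eqs.~(\ref{xiZ}) and (\ref{root})--(\ref{main}). We then
prove that the Gaussian value of Ref.~\cite{BGMM} is never exact for a
mixed nonclassical state, Eq.~(\ref{gap}). We start from the R\'enyi
overlaps
\begin{equation}
Q_s(\rho,\sigma):=\Tr(\rho^s\sigma^{1-s}),\qquad 0\le s\le1,
\end{equation}
where a zeroth power means the support projector. The following known
facts will be used.
\begin{enumerate}
\item \emph{Chernoff bound.} The minimal error probability for two
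equiprobable states is at most $\frac12Q_s(\rho,\sigma)$. For $n$ copies,
its $n$th root tends to $\min_sQ_s(\rho,\sigma)$ \cite{QCB}. Both
statements hold in infinite dimensions \cite{JOPS}.
\item \emph{Properties of the overlaps.} $Q_s$ is multiplicative and
unitarily invariant. It is continuous and log-convex in $s$, and concave
and increasing in the positive operator $\sigma$.
\item \emph{Minimax theorem.} If $f(x,y)$ is convex and lower
semicontinuous in $x$ on a compact convex set, and concave in $y$ on a
convex set, then $\min_x\sup_yf=\sup_y\min_xf$ \cite{Fan}.
\end{enumerate}

Let ${\cal C}_n$ be the set of all classical $n$-mode states. An observer
who must decide whether a source emits $\rho^{\otimes n}$ or some classical
state errs with the probability
\begin{equation}
p_{\rm err}^{(n)}:=\min_{0\le\Lambda\le I}\;\sup_{\sigma\in{\cal C}_n}
\frac12\left\{\Tr[\rho^{\otimes n}(I-\Lambda)]+\Tr(\sigma\Lambda)\right\}.
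\end{equation}
Our object is the exponent
$\xi(\rho):=-\lim_{n\to\infty}n^{-1}\ln p_{\rm err}^{(n)}$. We introduce
\begin{equation}
Z_n(s):=\sup_{\sigma\in{\cal C}_n}Q_s(\rho^{\otimes n},\sigma),\qquad
Z(s):=\lim_{n\to\infty}[Z_n(s)]^{1/n}=\sup_n[Z_n(s)]^{1/n},
\end{equation}
where the last equality follows from $Z_{n+m}\ge Z_nZ_m$. Then
\begin{equation}
\xi(\rho)=-\ln\min_{0\le s\le1}Z(s),\qquad\mbox{and}\qquad
p_{\rm err}^{(n)}\le\tfrac12\,e^{-n\xi(\rho)}\quad\mbox{for every }n.
\label{xiZ}
\end{equation}
This is the regularized formula of Ref.~\cite{FH}, which we check in our
infinite-dimensional setting. The tests $\Lambda$ form a weak-$*$ compact
set, so facts 3 and 1 give
$p_{\rm err}^{(n)}\le\frac12Z_n(s)\le\frac12[Z(s)]^n$. Conversely,
$p_{\rm err}^{(n)}$ is nonincreasing in $n$, and tensor powers of any
$\sigma\in{\cal C}_m$ are classical. Facts 1 and 3 therefore give
$\liminf_n[p_{\rm err}^{(n)}]^{1/n}\ge\min_s[Z_m(s)]^{1/m}$. Along
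$m=1,2,4,\dots$, the lower semicontinuous functions $Z_m^{1/m}$ increase to
$Z$ on the compact interval $[0,1]$, so their minima tend to $\min Z$. This
proves Eq.~(\ref{xiZ}). Being convex and lower semicontinuous, $Z$ is
continuous on $[0,1]$. It remains to compute it for $0<s<1$.

Displacements and phase rotations preserve classicality. We may thus take
$\rho=S(r)\rho_TS^\dagger(r)$, where
$S(r)=\exp[r(a^{\dagger2}-a^2)/2]$ and $\rho_T$ is thermal with mean
occupancy $\bar n$. We write
\begin{equation}
t=e^{-\beta}:=\frac{\bar n}{\bar n+1},\qquad
\lambda=e^{-\gamma}:=\tanh r .
\end{equation}
A classical $\rho$ has $\xi=0$. From now on $\rho$ is nonclassical:
$r>r_c:=\frac12\ln(2\bar n+1)$, or equivalently $\beta>\gamma$. For $n$
modes, let $\hat N$ be the total photon number, and let
$K_-:=\frac12\sum_ia_i^2$ and $K_+:=K_-^\dagger$. The operator $\rho^s$ is
proportional to a squeezed thermal state with $t^s$ in place of $t$. Its
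Gaussian Husimi function gives the normally ordered form
\begin{equation}
(\rho^s)^{\otimes n}=C^ne^{\mu K_+}\kappa^{\hat N}e^{\mu K_-},
\label{normal}
\end{equation}
with the coefficients
\begin{equation}
\kappa=\frac{t^s(1-\lambda^2)}{1-t^{2s}\lambda^2},\qquad
\mu=\frac{\lambda(1-t^{2s})}{1-t^{2s}\lambda^2},\qquad
C=(1-t)^s\sqrt{\frac{1-\lambda^2}{1-t^{2s}\lambda^2}}\,.
\end{equation}

The operator (\ref{normal}) and the set ${\cal C}_n$ are invariant under the
group ${\rm O}(n)$ of real orthogonal mixings of the modes. Symmetries of
this kind were applied to Gaussian states in Refs.~\cite{KH,Lev}, and
photon-number sectors are central to Refs.~\cite{Pir,BP}. Take $n\ge3$. The
$l$-photon vectors annihilated by $K_-$ are $f(a^\dagger)|0\rangle$, with
$f$ a homogeneous harmonic polynomial of degree $l$. They form pairwise
inequivalent irreducible representations ${\cal H}_l$ of ${\rm O}(n)$, of
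dimensions $d_l=\binom{n+l-2}{l}+\binom{n+l-3}{l-1}$. The Fock space is the
orthogonal sum of the sectors $K_+^k{\cal H}_l$, $k,l\ge0$ \cite{Howe}. We
denote their projectors by $\Pi_{lk}$ and their photon numbers by
$N=l+2k$. The commutator $[K_-,K_+]=\hat N+n/2$ yields, for $0\le j\le k$,
\begin{equation}
4^jK_+^jK_-^j\,\Pi_{lk}=\frac{F_{lk}}{F_{l,k-j}}\,\Pi_{lk},\qquad
F_{lk}:=2^{l+2k}\,k!\,\frac{\Gamma(n/2+l+k)}{\Gamma(n/2)} .
\label{ladder}
\end{equation}
Consequently, $\Pi_{lk}(\rho^s)^{\otimes n}\Pi_{lk}=R_{lk}\Pi_{lk}$, where
\begin{equation}
R_{lk}=C^n\sum_{j=0}^k\frac{\mu^{2j}\kappa^{N-2j}}{4^j(j!)^2}\,
\frac{F_{lk}}{F_{l,k-j}} .
\label{R}
\end{equation}

Let $\omega_{lk}:=\sup_{\alpha\in\mathbb C^n}
\langle\alpha|\Pi_{lk}|\alpha\rangle$ be the largest weight that a
classical state can put in a sector. These numbers control the whole
optimization:
\begin{equation}
\sup_{l,k}\;d_l^{\,s}\,\omega_{lk}^{1-s}R_{lk}\;\le\;Z_n(s)\;\le\;
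\sum_{l,k}(k+1)(k+2)\,d_l^{\,s}\,\omega_{lk}^{1-s}R_{lk}.
\label{sandwich}
\end{equation}
For the left inequality, we average a coherent state over ${\rm O}(n)$ and
over a common phase. By Schur's lemma, the result is the classical state
$\sum_{l,k}\langle\alpha|\Pi_{lk}|\alpha\rangle\Pi_{lk}/d_l$, and we keep
one term of its overlap with $\rho^{\otimes n}$. For the right inequality,
concavity allows us to take $\sigma$ invariant under ${\rm O}(n)$, hence
block diagonal in $l$. Since $\sum_k[(k+1)(k+2)]^{-1}=1$, the
Cauchy--Schwarz inequality and Schur's lemma give, as quadratic forms,
\begin{equation}
\sigma\le\sum_{l,k}(k+1)(k+2)\,\Pi_{lk}\sigma\Pi_{lk}
\le\sum_{l,k}(k+1)(k+2)\,\frac{\omega_{lk}}{d_l}\,\Pi_{lk}.
\label{pinch}
\end{equation}
Operator monotonicity of the power $1-s$ completes the argument. The idea
of combining pinching with one operator that dominates all invariant states
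comes from Refs.~\cite{Hay}.

We next estimate $\omega_{lk}$. For a harmonic $f$ one has
$f(a^\dagger)|0\rangle=f(a+a^\dagger)|0\rangle$. The squared norm of this
vector is thus the mean of $|f|^2$ under the standard normal distribution
on $\mathbb R^n$, which is $F_{l0}$ times its mean on the unit sphere.
Summing over an orthonormal basis of ${\cal H}_l$ and using rotation
invariance, we get the case $k=0$ of
\begin{equation}
\langle\alpha|\Pi_{lk}|\alpha\rangle=
\frac{d_l\,|\alpha|^{2N}e^{-|\alpha|^2}}{F_{lk}},
\qquad\alpha\in\mathbb R^n .
\label{real}
\end{equation}
The general case follows from Eq.~(\ref{ladder}) with $j=k$, because
$2K_-|\alpha\rangle=|\alpha|^2|\alpha\rangle$ for real $\alpha$. For
complex $\alpha$, the normalized $N$-photon component of $|\alpha\rangle$
is $(u\cdot a^\dagger)^N|0\rangle/\sqrt{N!}$, with $u$ a unit vector. In it,
$4^jK_+^jK_-^j$ has the mean value $|\sum_iu_i^2|^{2j}N!/(N-2j)!$. Hence
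\begin{equation}
\omega_{lk}\le\frac{N!}{(N-2j)!}\,\frac{F_{l,k-j}}{F_{lk}},
\qquad0\le j\le k .
\label{moment}
\end{equation}

To pass to large $n$, we set $x=l/n$, $v=(N-2j)/n$, $w=N/n$, and
\begin{equation}
\phi(x):=x\ln x,\qquad g(x):=\phi(x+1)-\phi(x),\qquad
h(x,w):=\tfrac12\phi(w+x+1)+\tfrac12\phi(w-x).
\end{equation}
Stirling's formula gives, uniformly up to terms $O(\ln(n+N))$,
\begin{equation}
\ln d_l\simeq ng(x),\qquad
\ln N!\simeq N\ln\frac ne+n\phi(w),\qquad
\ln F_{lk}\simeq N\ln\frac ne+nh(x,w).
\end{equation}
Shifting the arguments by $O(1/n)$ causes errors of the same order. Direct
substitution shows that $h(x,w)-\phi(w)=g(x)$ at $w=x(x+1)$. We define
\begin{equation}
E(x,w):=\begin{cases}h(x,w)-\phi(w)-g(x),& w\ge x(x+1),\\
0,& x\le w<x(x+1).\end{cases}
\label{E}
\end{equation}
In the first region, we use Eq.~(\ref{real}) with $|\alpha|^2=N$ and
Eq.~(\ref{moment}) with $v$ closest to $x(x+1)$. The two bounds match, so
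that $\ln\omega_{lk}\simeq-nE(x,w)$. In the second region we only need
$\omega_{lk}\le1$. After insertion of Eq.~(\ref{R}), the terms in
Eq.~(\ref{sandwich}) are therefore at most $e^{n\Phi}$, and are equal to
$e^{n\Phi}$ in the first region, up to fixed powers of $n+N$. Here
\begin{align}
\Phi(x,v,w)&:=\Phi_0(x,v,w)-(1-s)E(x,w),\qquad 0\le x\le v\le w,
\label{Phi}\\
\Phi_0(x,v,w)&:=\ln C+v\ln\kappa+(w-v)\ln\mu-\phi(w-v)
+h(x,w)-h(x,v)+s\,g(x).\nonumber
\end{align}
Large photon numbers do not matter. Indeed,
$d_l^{\,s}\omega_{lk}^{1-s}R_{lk}\le d_lR_{lk}\le
b^{-N}[\Tr(\rho^sb^{a^\dagger a})]^n$, and the last trace is finite for
some $b>1$. Thus, for a large fixed $w_0$, the terms with $w>w_0$ have a
negligible sum, and only polynomially many terms remain. The same bound
shows that $\Phi\le\Phi_0\to-\infty$ as $w\to\infty$. We conclude that
\begin{equation}
\ln Z(s)=\max\Phi,
\label{var}
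\end{equation}
provided that the maximum lies in the region $w>x(x+1)$. We now verify this
proviso and find the maximum, assuming first that $\bar n>0$.

The maximum is not on the boundary of the domain. If $w=v$, we increase $w$
by $\epsilon$. If $w>v=x$, we increase $v$, and if $w>v>x=0$, we increase
$x$. In the three cases $\Phi$ gains at least
$c\,\epsilon\ln(1/\epsilon)-O(\epsilon)$, with $c=s/2$, $1/2$, and $1$,
respectively. In the interior we use the variables $\zeta>0$, $\chi>0$,
$\eta>-\zeta$ defined by
\begin{equation}
2x+1=\coth\frac{\zeta+\eta}2,\qquad
\frac{2w+1}{2x+1}=\coth\zeta,\qquad
\frac{2v+1}{2x+1}=\coth(\zeta+\chi).
\label{hyp}
\end{equation}
The condition $w>x(x+1)$ becomes $\eta>0$. With $\eta_+:=\max(\eta,0)$ and
\begin{equation}
W(\chi,\zeta):=\ln\frac{\cosh[(\chi+\zeta)/2]}{\cosh[(\chi-\zeta)/2]},
\label{W}
\end{equation}
one finds $\partial_xE=-\eta_+$ and $\partial_wE=W(\eta_+,\zeta)$. In
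particular, $E$ is continuously differentiable, and positive for $\eta>0$.
The gradient of $\Phi$ is
\begin{align}
\partial_x\Phi&=s(\zeta+\eta)-\chi+(1-s)\eta_+,\qquad
\partial_v\Phi=\ln\frac{\kappa\sinh\chi}{\mu\sinh\zeta},\nonumber\\
\partial_w\Phi&=\ln\frac{\mu\sinh(\zeta+\chi)}{\sinh\chi}
-(1-s)W(\eta_+,\zeta).
\end{align}
Since $\mu/\kappa=\sinh(s\beta)/\sinh\gamma$ and
$\kappa+\mu=e^{-W(s\beta,\gamma)}$, it vanishes exactly when
\begin{equation}
\frac{\sinh\chi}{\sinh\zeta}=\frac{\sinh(s\beta)}{\sinh\gamma},\qquad
W(\chi,\zeta)-(1-s)W(\eta_+,\zeta)=W(s\beta,\gamma),\qquad
s\eta+(1-s)\eta_+=\chi-s\zeta .
\label{stat}
\end{equation}
The first equation makes $\chi$ a function of $\zeta$, with
$d\chi/d\zeta=\tanh\chi/\tanh\zeta$. The function $W$ is symmetric, and
$\partial_\chi W=\sinh\zeta/(\cosh\chi+\cosh\zeta)$. Hence
$dW(\chi,\zeta)/d\zeta=\tanh\chi>0$ along this curve. If $\eta$ were
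nonpositive, Eqs.~(\ref{stat}) would then force
\begin{equation}
\zeta=\gamma,\qquad\chi=s\beta,\qquad\eta=\beta-\gamma,
\label{p0}
\end{equation}
which contradicts $\beta>\gamma$. Therefore $\eta=\chi-s\zeta>0$ at the
maximum, and Eq.~(\ref{var}) is justified. Moreover, with
$\eta=\chi-s\zeta<\chi$ we have, for all $\zeta>0$,
\begin{equation}
\frac{d}{d\zeta}W(\eta,\zeta)=
\frac{\tanh\chi\cosh\zeta+\sinh\eta-s\sinh\zeta}{\cosh\zeta+\cosh\eta}
<\tanh\chi .
\end{equation}
Thus $W(\chi,\zeta)-(1-s)W(\eta,\zeta)$ has a derivative larger than
$s\tanh\chi$, and the stationary point is unique. The value of $\Phi$ there
is
\begin{equation}
\Phi-x\,\partial_x\Phi-v\,\partial_v\Phi-w\,\partial_w\Phi
=\ln C+\ln(x+1)+\frac s2\ln(w+x+1)-\frac12\ln(v+x+1).
\end{equation}

Substituting Eqs.~(\ref{hyp}), we arrive at our main result. \emph{For a
mixed nonclassical one-mode Gaussian state and $0<s<1$, the equation}
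\begin{equation}
W(\chi,\zeta)-(1-s)\,W(\chi-s\zeta,\zeta)=W(s\beta,\gamma),\qquad
\sinh\chi:=\frac{\sinh(s\beta)}{\sinh\gamma}\,\sinh\zeta,
\label{root}
\end{equation}
\emph{has a strictly increasing left-hand side and exactly one root
$\zeta>0$. With $z:=e^{-\zeta}$ and $q:=e^{-\chi-(1-s)\zeta}$, the
regularized overlap with the set of all classical states is}
\begin{equation}
Z(s)=\left(\frac{1-t}{1-q}\right)^{s}
\left[\frac{(1-\lambda^2)\,(1-q^2z^{2s})}
{(1-t^{2s}\lambda^2)\,(1-q^2)^{1-s}\,(1-z^2)^{s}}\right]^{1/2}.
\label{main}
\end{equation}
By Eq.~(\ref{xiZ}), $e^{-\xi}$ is the minimum of this convex function of
one variable. For a pure state, $\kappa=0$ and only the terms with $x=v=0$
survive. Then $\Phi=\ln C+w\ln\lambda+\frac s2g(w)$, whence
\begin{equation}
Z(s)={\rm sech}(r)\,(1-\lambda^{2/s})^{-s/2},\qquad\xi=\ln\cosh r .
\label{pure}
\end{equation}

The limit $s\to1$ provides a check. The same analysis applies to $\Phi_0$,
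with the terms containing $\eta_+$ deleted. Its maximum is $0$ and is
attained at the point (\ref{p0}), where $x=\bar n$ and $w$ equals the mean
photon number $\bar N$ of $\rho$. Hence
\begin{equation}
0<E(\tilde x,\tilde w)\le\frac{\ln Z(s)}{s-1}\le E(\bar n,\bar N),
\label{stein}
\end{equation}
where $(\tilde x,\tilde w)$ belongs to the root of Eq.~(\ref{root}). As
$s\to1$, the root tends to $\gamma$ and the two bounds merge. The limiting
function is known: $2E(\bar n,\bar N)$ is the symmetric case of the
regularized relative entropy of entanglement found in Refs.~\cite{Pir,BP}.

We now compare these results with the Gaussian approximation. Denote by
${\cal C}_G\subset{\cal C}_1$ the set of classical Gaussian states. The
ideal and the Gaussian Chernoff degrees of nonclassicality of
Ref.~\cite{BGMM} are
\begin{equation}
D^{(C)}:=1-\sup_{\sigma\in{\cal C}_1}\min_sQ_s(\rho,\sigma),\qquad
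D^{(C)}_0:=1-\sup_{\sigma\in{\cal C}_G}\min_sQ_s(\rho,\sigma)
=:1-e^{-\xi_G}.
\end{equation}
Clearly, $1-e^{-\xi}\le D^{(C)}\le D^{(C)}_0$. For pure states
$\xi_G=\ln\cosh r$ \cite{BGMM}, so the three quantities coincide. In
contrast, \emph{every mixed nonclassical one-mode Gaussian state satisfies}
\begin{equation}
1-e^{-\xi}\le D^{(C)}<D^{(C)}_0 ,\qquad\mbox{\emph{so that}}\qquad
\xi<\xi_G .
\label{gap}
\end{equation}
By fact 3, $1-D^{(C)}=\min_sZ_1(s)$. This minimum is interior, because
$Z_1(0)=Z_1(1)=1$, whereas $Z_1\le Z<1$ on $(0,1)$ by Eq.~(\ref{stein}). It
suffices, then, to show that $\sup_{{\cal C}_G}Q_s<Z_1(s)$ for each
$0<s<1$.

The Gaussian supremum can be restricted to undisplaced states \cite{BGMM}.
It is attained at some state $\sigma$. Indeed, a reference of thermal
occupancy $\bar n'$ has $Q_s\le(\bar n'+1)^{s-1}\Tr\rho^s$, so that
$\bar n'$ may be taken bounded, and classicality then bounds the squeezing.
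This $\sigma$ is not the vacuum, since a small thermal occupancy $\bar n'$
gains an overlap of order $(\bar n')^{1-s}$ and loses only $O(\bar n')$. It
is thus of full rank, and $a\sigma^{1/2}=\sigma^{1/2}L$, where $L$ is a
nonzero linear combination of $a$ and $a^\dagger$. Its $P$ measure obeys
\begin{equation}
\int e^{c\alpha-c^*\alpha^*}|\alpha\rangle\langle\alpha|\,dP(\alpha)
=e^{ca}\sigma e^{-c^*a^\dagger}
=e^{-|c|^2[L,L^\dagger]/2}\;\sigma^{1/2}e^{iX}\sigma^{1/2},
\qquad iX:=cL-c^*L^\dagger .
\end{equation}
We choose $c\in\mathbb C$ so that the quadrature $X$ is nonzero, and put
$M:=\cos X-\Tr(\sigma\cos X)$. The state
$\sigma_\epsilon:=\sigma+\epsilon\,\sigma^{1/2}M\sigma^{1/2}$ has the $P$
measure $(1+\epsilon f)\,dP$ with $f$ real and bounded. It is therefore
classical for small $\epsilon$ of either sign.

Suppose that $\sigma$ were optimal in ${\cal C}_1$. Then
$Q_s(\rho,\sigma_\epsilon)$ would be stationary at $\epsilon=0$;
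first-order conditions of this type are studied in Ref.~\cite{RT}. The
perturbation is bounded by a multiple of $\sigma$, so the resolvent
integral for $\sigma_\epsilon^{1-s}$ can be differentiated in norm. In an
eigenbasis of $\sigma$, with eigenvalues $p_j$, the derivative has the
entries $M_{jk}$ multiplied by
\begin{equation}
\sqrt{p_jp_k}\;\frac{p_j^{1-s}-p_k^{1-s}}{p_j-p_k}
=(p_jp_k)^{(1-s)/2}\int_{-\infty}^{\infty}
\frac{\sin(\pi s)\,(p_j/p_k)^{i\tau}}{\cosh(2\pi\tau)-\cos(\pi s)}\,d\tau .
\end{equation}
Let an overline denote the average over $\tau$ with this positive weight,
normalized to one. Stationarity reads
$\overline{\Tr(\sigma'\sigma^{i\tau}M\sigma^{-i\tau})}=0$, where
$\sigma'\propto\sigma^{(1-s)/2}\rho^s\sigma^{(1-s)/2}$ is an undisplaced
Gaussian state. Let $V(\tau)$ be the variance in $\sigma'$ of the
quadrature $X_\tau:=\sigma^{i\tau}X\sigma^{-i\tau}$. Its variance $V_0$ in
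$\sigma$ is independent of $\tau$. Using both $c$ and $\sqrt2\,c$, we
obtain
\begin{equation}
\overline{e^{-V/2}}=e^{-V_0/2},\qquad\overline{e^{-V}}=e^{-V_0}.
\end{equation}
Thus $e^{-V/2}$ has zero variance, and $V(\tau)=V_0$ for all $\tau$. Since
$X_\tau$ sweeps all directions in phase space, $\sigma'=\sigma$. This
implies $\rho^s\propto\sigma^s$, i.e., $\rho=\sigma$, contrary to the
nonclassicality of $\rho$. Equation~(\ref{gap}) is proven.

The size of the discrepancy can be read off near the classicality
threshold. We fix $\bar n>0$, write $\theta:=1/(2\bar n+1)$, and let
$\epsilon:=r-r_c\to0$, so that $\delta:=\beta-\gamma=O(\epsilon)$.
Linearizing Eq.~(\ref{root}) about the point (\ref{p0}) gives
$(\zeta-\gamma)\tanh(s\beta)\approx(1-s)\theta\eta$ and
$\eta\approx s\delta+[\tanh(s\beta)\coth\beta-s](\zeta-\gamma)$. Hence
\begin{equation}
\eta=\frac{2\delta}{(1-s)U(s)}+O(\epsilon^2),\qquad
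U(s):=\frac2{1-s}+\frac{1-\theta^2}{s}+2\theta\coth(s\beta).
\end{equation}
Integration of $\partial_wE$ shows that
$E=\epsilon^2\eta^2/\delta^2+O(\epsilon^3)$ in this neighborhood. The
trapezoidal rule between the stationary points of $\Phi_0$ and $\Phi$ then
yields
\begin{equation}
-\ln Z(s)=(1-s)\,\epsilon^2\,\frac\eta\delta+O(\epsilon^3)
=\frac{2\epsilon^2}{U(s)}+O(\epsilon^3).
\end{equation}
The functions $-\epsilon^{-2}\ln Z$ are concave, and their limit $2/U$
vanishes at both ends of the interval. Their maxima therefore converge:
$\xi/\epsilon^2\to2/\min U$.

An optimal Gaussian reference has the same squeeze angle as $\rho$, and the
overlap formula of Ref.~\cite{BGMM} then takes the form
$Q_{1/2}=[\cosh^2(r'-r)+\sinh^2(y'-y)]^{-1/2}$. Here primes label the
reference, and $\cosh2y:=2\bar n+1$ with $y\ge0$. To first order,
classicality requires $\sqrt{1-\theta^2}\,(y'-y)-(r'-r)\ge\epsilon$. It
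follows that $\xi_G\ge\epsilon^2/(4-2\theta^2)+O(\epsilon^3)$, and
\begin{equation}
\liminf_{r\downarrow r_c}\frac{\xi_G}{\xi}\ge
\frac{\min_sU(s)}{8-4\theta^2}.
\end{equation}
For example, $\bar n=1/26$ gives $8-4\theta^2=223/49$, $U(1/3)=281/49$, and
$-0.19<U'(1/3)<0$. Since $U$ is convex, $\min U>5.6$. In this limit the
Gaussian exponent exceeds the true one by more than $23\%$.

Two extensions follow from the same estimates. First, consider a product of
$m$ nonclassical one-mode Gaussian states. We average over ${\rm O}(n)^m$
and use tensor products of the sectors. Coherent states factorize, and so
does the upper bound in Eq.~(\ref{sandwich}), while product references give
the matching lower bound. Thus $Z(s)$ is the product of the $m$ functions
(\ref{main}) or (\ref{pure}). The result is unchanged by any passive
interferometer, which maps the classical set onto itself.

Second, let $\varrho$ be the symmetric two-mode squeezed thermal state
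obtained by applying $\exp[r(a^\dagger b^\dagger-ab)]$ to
$\rho_T\otimes\rho_T$. We test $\varrho^{\otimes n}$ against all states
that are separable between the $a$ modes and the $b$ modes. The proof of
Eq.~(\ref{xiZ}) applies unchanged, and the corresponding quantities are
\begin{equation}
Z_{\rm sep}(s)=[Z(s)]^2,\qquad\xi_{\rm sep}(\varrho)=2\,\xi(\rho).
\label{sep}
\end{equation}
Indeed, $\varrho=\rho\otimes\rho$ in the modes $(a+b)/\sqrt2$ and
$i(a-b)/\sqrt2$. Classical states are separable, so $Z_{\rm sep}\ge Z^2$.
For the converse, the lowering operator of the $2n$ modes is
$K_-=\sum_ia_ib_i$. We average over the local subgroup of ${\rm O}(2n)$
that mixes the $a$ modes by a unitary matrix and the $b$ modes by its
complex conjugate. Under it, ${\cal H}_l$ splits into $l+1$ irreducible
pieces with photon numbers $l_a+l_b=l$, inequivalent for distinct pairs
$(l_a,l_b)$ \cite{Rudin}. The corresponding pieces of $K_+^k{\cal H}_l$ have
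photon numbers $N_a=l_a+k$ and $N_b=l_b+k$, dimensions at most $d_l$, and
the same $R_{lk}$ as before. The component of a product vector with given
$N_a,N_b$ is again a product vector. Once it is normalized, its local
$j$th-order normally ordered correlation matrices $G_a,G_b\ge0$ satisfy
\begin{equation}
4^j\langle K_+^jK_-^j\rangle=4^j\,\Tr(G_aG_b^T)
\le4^j\,\Tr G_a\,\Tr G_b=\prod_{i=0}^{j-1}4(N_a-i)(N_b-i)
\le\frac{(N+1)!}{(N-2j)!},
\end{equation}
because $4(N_a-i)(N_b-i)\le(N-2i+1)(N-2i)$. The weight of a separable state
in each piece thus obeys Eq.~(\ref{moment}) up to a factor $N+1$.
Equation~(\ref{pinch}), applied to the pieces, reproduces the upper bound in
Eq.~(\ref{sandwich}) up to polynomial factors. This proves
Eq.~(\ref{sep}). For symmetric states, it extends the formula of
Refs.~\cite{Pir,BP} from the relative entropy to every R\'enyi order
$0<s<1$.

In summary, we have found the exact rate at which a one-mode Gaussian state
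can be told apart from all classical light. An optimization over arbitrary
$P$ measures on arbitrarily many modes reduces to the monotone equation
(\ref{root}) and a convex minimization over $s$. Among nonclassical states,
the Gaussian saddle point of Ref.~\cite{BGMM} gives this rate only for pure
ones. Two questions remain open: the exact single-copy degree $D^{(C)}$ of
a mixed state, which Eq.~(\ref{gap}) only brackets, and the exponent of a
general multimode Gaussian state.

\end{document}
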